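# Lie algebras with a finite symmetry group: coordinates in every characteristic, and the simple generalized Malcev algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Okubo coordinatized Lie algebras with an $S_3$-action, in characteristic $\ne2,3$, by generalized Malcev algebras. We prove a coordinatization theorem for arbitrary finite groups, allowing the characteristic to divide the group order. The coordinate algebras form a variety with operations of arity at most 3, defined by finitely many explicit identities of degree at most 5. The hypothesis of the theorem and the bound 5 are both sharp. For $S_3$ we give short axiom systems covering characteristics 2 and 3. We also classify the finite-dimensional simple generalized Malcev algebras over algebraically closed fields of characteristic 0.

## 1. Introduction

Throughout, $k$ is a commutative ring and Lie brackets are alternating. A *Lie $G$-algebra* is a Lie algebra with an action of a finite group $G$ by automorphisms. Write $S_3=\langle\varphi,\tau\rangle$, with $\varphi^3=\tau^2=1$ and $\tau\varphi\tau=\varphi^{-1}$.

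### Previous results

Over fields of characteristic $\neq 2,3$, Mikheev [Mi] and Grishkov [Gr] related Malcev algebras to Lie algebras with triality. These are the Lie $S_3$-algebras in which the sign module does not occur.

Elduque and Okubo [EO2, §3] removed the triality condition. They showed that the multiplicity spaces of the two-dimensional module in Lie $S_3$-algebras are exactly the *generalized Malcev algebras*. Such an algebra has an alternating product $xy$ and a trilinear product satisfying

- **(G1)** $(xy)z=\{x,z,y\}-\{y,z,x\}$,
- **(G2)** $\{a,b,xy\}=-\{b,a,x\}y-x\{b,a,y\}$,
- **(G3)** $\{a,b,\{x,y,z\}\}-\{x,y,\{a,b,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}$,
- **(G4)** $\{x,yz,t\}+\{y,zx,t\}+\{z,xy,t\}=0$.

Their definition contains one more identity, which they prove redundant. They also prove (G4) redundant under extra hypotheses.

They obtained analogous theorems for $S_4$ [EO1] and for the dicyclic group of order 12 [EO3], again in characteristic $\ne 2,3$. Grishkov [Gr, §2] treats more general groups of order prime to the characteristic, keeping all multiplicity spaces as coordinates.

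These constructions use complete reducibility. The fixed subalgebra then has an invariant complement, which is a Lie–Yamaguti algebra [Ya]. In the modular case such a complement need not exist.

### New results

Let $N\trianglelefteq G$ and $A=kG$, and put
$$J=J_N=\ker(kG\to k[G/N])=\sum_{n\in N}(n-1)A=\sum_{n\in N}A(n-1).$$
An *$N$-idempotent* is an idempotent $e\in A$ with $AeA=J_N$. The *coordinate algebra* of a Lie $G$-algebra $\mathfrak g$ is $M=e\mathfrak g$, with the operations
$$eax,\qquad e[ax,by],\qquad e[[ax,by],cz]\qquad(a,b,c\in G).\tag{1}$$

Call $\mathfrak g$ *reduced* if $N$ acts nontrivially on every nonzero $G$-stable ideal and on every nonzero $G$-equivariant quotient algebra. Call it *$G$-simple* if it is nonabelian and has no proper nonzero $G$-stable ideal. Call $M$ *simple* if it has no proper nonzero ideal and some binary or ternary operation is nonzero.

**Theorem A.** Let $k$ be any commutative ring and let $e\in kG$ be an $N$-idempotent.

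1. The coordinate algebras of Lie $G$-algebras form a variety $\mathcal V_e$. It is defined by finitely many identities of degree at most 5, given in §2.
2. For every Lie $G$-algebra $\mathfrak g$, the submodule $\mathfrak g'=J\mathfrak g+[J\mathfrak g,J\mathfrak g]$ is an ideal.
3. Each $M\in\mathcal V_e$ is the coordinate algebra of a reduced Lie $G$-algebra $\mathfrak g(M)$, unique up to isomorphism. For every $\mathfrak g$ we have $\mathfrak g(e\mathfrak g)\cong\mathfrak g'/Z(\mathfrak g')^N$.
4. Taking surjective homomorphisms as morphisms, $M\mapsto\mathfrak g(M)$ is an equivalence from $\mathcal V_e$ to the reduced Lie $G$-algebras. Moreover, $M$ is simple if and only if $\mathfrak g(M)$ is $G$-simple.

Over a field, a reduced algebra therefore has dimension at most $d(d+1)/2$, where $d=\dim J\mathfrak g$. The next theorem determines the exact scope of Theorem A.

**Theorem B.** Let $k$ be a field of characteristic $p\ge0$.

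1. An $N$-idempotent exists if and only if $p=0$ or $N$ has no quotient of order $p$.
2. If $N$ has a quotient of order $p$, there are $G$-simple Lie algebras of arbitrarily large dimension with $0<\dim J_N\mathfrak g\le2|G:N|$.
3. Let $e$ be any idempotent with $AeA\ne A$. If the subalgebra generated by $Ae\mathfrak g$ is an ideal in every Lie $G$-algebra $\mathfrak g$, then $e$ is an $N$-idempotent for some $N\trianglelefteq G$.

Thus Theorem A applies to every finite group over every field. One may take $N=G$ if $p=0$. If $p>0$, one may take the smallest normal subgroup of $p$-power index.

For example, for $S_4$ in characteristic 3 one can use the Klein four-group. For $S_4$ in characteristic 2 one can use $A_4$.

**Theorem C.** Let $G=S_3$.

1. If $\frac13\in k$, there is a $\langle\varphi\rangle$-idempotent $e$ for which $\mathcal V_e$ is the variety of generalized Malcev algebras. Over every field, (G1)–(G4) are independent, and this variety cannot be defined by identities of degree at most 4.
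2. If $\frac12\in k$, then $e=\frac12(1-\tau)$ is an $S_3$-idempotent, and $\mathcal V_e$ is the variety defined by (H1)–(H5) in §4.2.

In both cases the identification is a linear change of basic operations.

Theorem C(1) contains the Elduque–Okubo theorem and extends it to characteristic 2. By Theorem B(2), coordinates taken from $(\varphi-1)\mathfrak g$ cannot control the size of $\mathfrak g$ in characteristic 3. Theorem C(2) supplies the replacement.

**Theorem D.** Let $k$ be algebraically closed of characteristic 0. The following is a complete list, without repetitions, of the finite-dimensional simple generalized Malcev algebras $M$. Here $\mathfrak s$ ranges over the finite-dimensional simple Lie algebras.

| Case | $\mathfrak g(M)$ | Additional data | $\dim M$ |
|---|---|---|---|
| (a) | $\mathfrak s^6$ | none | $2\dim\mathfrak s$ |
| (b) | $\mathfrak s^3$ | a conjugacy class of $\theta\in\operatorname{Aut}\mathfrak s$ with $\theta^2=1$ | $\dim\mathfrak s$ |
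| (c) | $\mathfrak s^2$ | a conjugacy class of subgroups $C\le\operatorname{Aut}\mathfrak s$ of order 3 | $\dim\mathfrak s-\dim\mathfrak s^C$ |
| (d) | $\mathfrak s$, with $\varphi$ inner | a conjugacy class of $\theta\in\operatorname{Aut}\mathfrak s$ of order 2, and an $\operatorname{Aut}\Sigma$-orbit of nonzero homomorphisms $\chi:\mathbb Z\Sigma\to\mathbb Z/3$ | $\sum_{\chi(\alpha)=1}m_\alpha$ |
| (e) | $D_4$, with $\varphi$ outer | exactly three algebras | $7,\ 7,\ 10$ |

In (d), $\Sigma$ is the restricted root system of $\theta$, and $m_\alpha$ is the multiplicity of $\alpha\in\Sigma$.

This list includes the simple Malcev algebras (Sagle, Kuzmin) and the simple Jordan triple systems (Loos). The proof uses standard facts about symmetric spaces and Kac's theory of finite-order automorphisms. Satake diagrams were used in a related way for Kantor triple systems in [CRS]. Dihedral subgroups of $E_8(\mathbb C)$ were studied by Frey [Fr], and I claim no priority for subgroup counts in individual types.

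## 2. Proof of Theorem A

Our substitute for complete reducibility is the identity
$$[x,(n-1)y]=(n-1)[x,y]-[(n-1)x,ny],\tag{2}$$
which holds in every Lie $G$-algebra.

### 2.1. The identities

For a $k$-module $M$, put
$$V=Ae\otimes M,\qquad E=V\oplus V^{\otimes2},\qquad X=E\oplus V^{\otimes3}.$$
All tensor products are over $k$. The group $G$ acts on the first factor of $V$ and diagonally on its tensor powers. We regard $E\otimes V$ as a submodule of $X$.

An *$e$-algebra* is a module $M$ with a linear map $\varepsilon:X\to M$ such that $\varepsilon(e\otimes x)=x$. Evaluating $\varepsilon$ on tensor products of elements $ae\otimes x$, with $a\in G$, gives operations indexed as in (1). Since $Ae\cong A/A(1-e)$, giving $\varepsilon$ is equivalent to giving these operations subject to finitely many linear relations. Those relations are identities of degree at most 3.

Fix expressions
$$n-1=\sum_i a_{ni}b_{ni}\qquad(n\in N,\ a_{ni}\in Ae,\ b_{ni}\in eA).$$
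The module $Ae=Je=\sum_n(n-1)Ae$ is projective over $k$. We can therefore fix $k$-linear maps $h_n:Ae\to Ae$ with $\sum_n(n-1)h_n=\mathrm{id}$. Let them act on the first factor of $V$. Define
$$\partial_n:X\to V,\qquad \partial_n\xi=\sum_i a_{ni}\otimes\varepsilon(b_{ni}\xi).$$

Define a bilinear product on $E$ as follows, for $\xi\in E$ and $v,w\in V$:
$$\xi\cdot v=\sum_{n\in N}\bigl(\partial_n(\xi\otimes h_nv)-\partial_n\xi\otimes nh_nv\bigr),\tag{3}$$
$$\xi\cdot(v\otimes w)=(\xi\cdot v)\cdot w-(\xi\cdot w)\cdot v.\tag{4}$$

Finally, consider the $G$-submodule
$$R=\{\xi\in E:\ \varepsilon(a\xi)=0=\varepsilon((a\xi)\otimes v)\text{ for all }a\in G,\ v\in V\}.$$
Write $\equiv$ for congruence modulo $R$. In any algebra, write $\operatorname{Jac}(x,y,z)=(xy)z+(yz)x+(zx)y$.

Let $\mathcal V_e$ be the class of $e$-algebras satisfying the following for all $\xi,\eta\in E$, $u,v\in V$ and $a\in G$:

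- **(I1)** $e\xi\equiv e\otimes\varepsilon(\xi)$.
- **(I2)** $u\cdot v\equiv u\otimes v$ and $\varepsilon(\xi\cdot v)=\varepsilon(\xi\otimes v)$.
- **(I3)** $a(\xi\cdot v)\equiv(a\xi)\cdot(av)$.
- **(I4)** $\xi\cdot\xi\equiv0$.
- **(I5)** $\varepsilon(\operatorname{Jac}(\xi,\eta,v))=0$.

It suffices to impose these conditions, together with the linearization of (I4), on the generators $ae\otimes x$ and $(ae\otimes x)\otimes(be\otimes y)$. Each congruence then amounts to finitely many identities in $M$, involving at most one extra variable. Thus (I1)–(I5) are finite sets of identities, of degrees at most $3,3,4,5,5$ respectively.

### 2.2. Necessity

Let $\mathfrak g$ be a Lie $G$-algebra. Put $M=e\mathfrak g$ and $\mathfrak m=J\mathfrak g=AM$. Since $J^2=J$, we have $\mathfrak m=\sum_n(n-1)\mathfrak m$.

By (2), $[\mathfrak g,\mathfrak m]\subseteq\mathfrak m+[\mathfrak m,\mathfrak m]=\mathfrak g'$. Also
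$$[\mathfrak g,[\mathfrak m,\mathfrak m]]\subseteq[[\mathfrak g,\mathfrak m],\mathfrak m]\subseteq[\mathfrak g,\mathfrak m].$$
This proves part 2.

Define a $G$-map $\pi:X\to\mathfrak g$ by $\pi(a\otimes x)=ax$ on $V$, and by left-normed brackets on tensor powers. The coordinate algebra is given by $\varepsilon=e\pi$, and $\pi\partial_n=(n-1)\pi$. By (2) and the Jacobi identity,
$$\pi(\xi\cdot\eta)=[\pi\xi,\pi\eta].$$
Moreover $\pi(E)=\mathfrak g'$.

Let $\xi\in E$ and $z=\pi\xi$. Then $\xi\in R$ if and only if $eAz=0=eA[z,\mathfrak m]$, that is, $Jz=0=J[z,\mathfrak m]$. The first condition says that $N$ fixes $z$. In that case
$$[z,\mathfrak m]=\sum_n[z,(n-1)\mathfrak m]=\sum_n(n-1)[z,\mathfrak m].\tag{5}$$
So the second condition says that $[z,\mathfrak m]=0$. Hence
$$R=E\cap\pi^{-1}\bigl(Z(\mathfrak g')^N\bigr).\tag{6}$$
In particular $E\cap\ker\pi\subseteq R$. All of (I1)–(I5) now follow by applying $\pi$.

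### 2.3. Sufficiency

Let $M\in\mathcal V_e$. If $\xi\in R$, then $\partial_n\xi=0$ and $\partial_n(\xi\otimes V)=0$. Hence $R\cdot E=0$ by (3) and (4). Linearizing (I4) gives $E\cdot R\subseteq R$.

Thus $\mathfrak g=\mathfrak g(M):=E/R$ inherits an alternating product, which we write as a bracket. By (I3) and (4), $G$ acts by automorphisms.

The map $\varepsilon$ descends to $\mathfrak g$. Define $\iota:M\to\mathfrak g$ by $\iota x=e\otimes x+R$. Then $\varepsilon\iota=\mathrm{id}$, and $\iota\varepsilon=e$ by (I1). So $\iota$ identifies $M$ with $e\mathfrak g$.

The image of $V$ is $\mathfrak m=A\iota M=J\mathfrak g$. It satisfies $\mathfrak m=\sum_n(n-1)\mathfrak m$. By (I2), $\mathfrak g=\mathfrak m+[\mathfrak m,\mathfrak m]$.

*The Jacobi identity.* The Jacobian of $\mathfrak g$ is alternating and $G$-equivariant. By (4) and (I2), it vanishes whenever two arguments lie in $\mathfrak m$.

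By (I5), $e$ annihilates the $G$-submodule spanned by $\operatorname{Jac}(\mathfrak g,\mathfrak g,\mathfrak m)$. Hence $J=AeA$ annihilates it, so $N$ fixes it pointwise.

Let $x,y\in\mathfrak g$, $v\in\mathfrak m$ and $n\in N$. Since $nx-x$ and $ny-y$ lie in $\mathfrak m$,
$$\operatorname{Jac}(x,y,nv)=\operatorname{Jac}(nx,ny,nv)=n\operatorname{Jac}(x,y,v)=\operatorname{Jac}(x,y,v).$$
The elements $(n-1)v$ span $\mathfrak m$, so $\operatorname{Jac}(\mathfrak g,\mathfrak g,\mathfrak m)=0$.

Thus $\operatorname{ad}v$ is a derivation for every $v\in\mathfrak m$. So is $\operatorname{ad}[v,w]=[\operatorname{ad}v,\operatorname{ad}w]$ for $v,w\in\mathfrak m$. Therefore $\mathfrak g$ is a Lie algebra.

*The coordinate algebra.* By the first half of (I2), the map $\pi$ of §2.2 restricts on $E$ to the quotient map. By (I1) and the second half of (I2), $e\pi=\iota\varepsilon$ on all of $X$. So the coordinate algebra of $\mathfrak g$ is $M$. This proves part 1.

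### 2.4. Uniqueness, morphisms and simplicity

A quotient of $\mathfrak g(M)$ with trivial $N$-action kills the generating submodule $\mathfrak m$, so it is zero. A $G$-stable ideal with trivial $N$-action centralizes $\mathfrak m$ by (5), so it is zero by (6). Hence $\mathfrak g(M)$ is reduced.

For arbitrary $\mathfrak g$, equation (6) gives $\mathfrak g(e\mathfrak g)\cong\mathfrak g'/Z(\mathfrak g')^N$. If $\mathfrak g$ is reduced, then $\mathfrak g'=\mathfrak g$ and $Z(\mathfrak g)^N=0$. This proves part 3.

A surjection $M\to M_1$ induces surjections $V\to V_1$ and $E\to E_1$ compatible with all the constructions above. It carries $R$ into $R_1$, because $V\to V_1$ is onto. It therefore induces a surjection $\mathfrak g(M)\to\mathfrak g(M_1)$. This extension is unique, since $AM$ generates $\mathfrak g(M)$. Conversely, a surjection of Lie $G$-algebras restricts to a surjection of coordinate algebras. This gives the equivalence.

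It follows that $M$ has a proper nonzero quotient if and only if $\mathfrak g(M)$ has a proper nonzero reduced quotient. If $\mathfrak g(M)$ is $G$-simple, $M$ thus has no proper nonzero ideal.

Conversely, let $\mathfrak a$ be a proper nonzero $G$-stable ideal of $\mathfrak g(M)$. Then $e\mathfrak a$ is an ideal of $M$. It is nonzero because $J\mathfrak a\ne0$, and proper because $AM$ generates $\mathfrak g(M)$.

Finally, if all binary and ternary operations vanish, then $V^{\otimes2}\subseteq R$ and $\mathfrak g(M)$ is abelian. The converse is clear. This proves part 4. ∎

## 3. Proof of Theorem B

**Part 1.** Let $I$ be the augmentation ideal of $kN$. Then $J=IA=AI$ and $I/I^2\cong N^{\rm ab}\otimes_{\mathbb Z}k$. Since $A$ is free over $kN$, the stated condition is equivalent to $J^2=J$. This is clearly necessary for $J=AeA$.

Conversely, suppose $J^2=J$, and let $\mathfrak r$ be the radical of $A$. Lift the identity element of the ideal $(J+\mathfrak r)/\mathfrak r$ to an idempotent $e\in J$. Then $J\subseteq AeA+\mathfrak r$. For large $m$, we get $J=J^m\subseteq AeA+\mathfrak r^m=AeA$.

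**Part 2.** The Zassenhaus algebras, or their derived algebras when $p=2$, are simple graded Lie algebras $\mathfrak s=\bigoplus_{i=-1}^r kx_i$ with $r$ arbitrarily large [St, §4.2]. Take $r\ge2$ and $D=\operatorname{ad}x_r\ne0$.

The image of $D$ lies in the abelian subalgebra $kx_{r-1}+kx_r$. Hence $D^2=0$ and $[Dx,Dy]=0$. So $\sigma=1+D$ is an automorphism of order $p$, and $\sigma-1$ has rank at most 2.

Let $N$ act on $\mathfrak s$ through a surjection onto $\langle\sigma\rangle$. The induced algebra $\mathfrak g=\operatorname{Ind}_N^G\mathfrak s$ is a direct sum of $|G:N|$ copies of $\mathfrak s$, permuted transitively by $G$. It is $G$-simple and satisfies $0<\dim J\mathfrak g\le2|G:N|$.

**Part 3.** Put $J'=AeA$. Let $\mathcal S$ be the class of finite-dimensional $A$-modules annihilated by $e$. It is closed under subquotients and direct sums.

For $U\in\mathcal S$, consider the Lie $G$-algebra
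$$\mathfrak g=Ae\oplus U\oplus(Ae\otimes U),\qquad[x,u]=x\otimes u\quad(x\in Ae,\ u\in U).$$
Here $Ae$ and $U$ are abelian and $Ae\otimes U$ is central. The submodule $J'\mathfrak g=Ae\oplus J'(Ae\otimes U)$ is an abelian subalgebra. By hypothesis it is an ideal, so $J'(Ae\otimes U)=Ae\otimes U$.

For $U'\in\mathcal S$, it follows that
$$e\operatorname{Hom}_k(U,U')\cong\operatorname{Hom}_G(Ae\otimes U,U')=0.$$
Now $U_0=A/J'$ is a nonzero member of $\mathcal S$. So $\mathcal S$ contains the trivial module $k\subseteq\operatorname{End}_kU_0$, and is closed under duals and tensor products.

Let $N$ be the kernel of the action of $G$ on $U_0$. Then $J_N\subseteq\operatorname{Ann}U_0=J'$. The matrix coefficients of $U_0$ separate the points of $G/N$, so they generate its algebra of $k$-valued functions. The regular module of $G/N$ is therefore a quotient of a finite direct sum of tensor powers of $U_0$. It lies in $\mathcal S$, and so $J'\subseteq J_N$. ∎

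## 4. Proof of Theorem C

By Theorem A, two things must be checked in each case. The new operations and the operations (1) must be expressible in terms of each other by universal linear formulas. The stated axioms must characterize the algebras that arise from Lie $S_3$-algebras.

### 4.1. The case $\frac13\in k$

We combine the eigenspace description in [EO2, §3] with Galois descent.

The ring $K=k[\omega]=k[t]/(t^2+t+1)$ is a quadratic Galois extension of $k$. Put
$$f=1-\tfrac13(1+\varphi+\varphi^2),\qquad e=-(1+\tau)\varphi f.$$
Then $J_{\langle\varphi\rangle}=fA\cong\operatorname{End}_kK$, with $\varphi$ acting as $\omega$ and $\tau$ as conjugation. Under this isomorphism $e$ is a projection onto $k\cdot1$. Thus $e$ is a $\langle\varphi\rangle$-idempotent, and $M=e\mathfrak g=(f\mathfrak g)^\tau$.

In $\mathfrak g\otimes K$, each $x\in M$ decomposes as $x_++x_-$, with $\varphi x_\pm=\omega^{\pm1}x_\pm$. Both $\tau$ and Galois conjugation interchange $x_+$ and $x_-$. So we can define products on $M$ by
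$$xy=[x_+,y_+]+[x_-,y_-],\qquad\{x,y,z\}=[[x_+,y_-],z_+]+[[x_-,y_+],z_-].$$
These are $K$-linear combinations of the operations (1).

Conversely, consider a left-normed bracket of two or three of the elements $x_\pm,y_\pm,z_\pm$. Either it is fixed by $\varphi$, and so killed by $e$, or up to sign it is a component $w_\pm$ of one of
$$w=xy,\quad (xy)z,\quad \{x,y,z\},\quad \{y,x,z\}.$$
Moreover $ew_\pm=-\omega^{\pm1}w$, and (G1) below eliminates $(xy)z$. Taking coefficients of $1$ in $K=k\oplus k\omega$ gives the required formulas over $k$ in both directions.

*Necessity.* The Jacobi identity on $x_+,y_+,z_-$ is (G1). The derivation $\operatorname{ad}[a_+,b_-]$ sends $x_+$ to $\{a,b,x\}_+$ and $x_-$ to $-\{b,a,x\}_-$. This gives (G2) and (G3). The Jacobi identity on $x_+,y_+,z_+$, bracketed with $t_+$, gives (G4).

*Sufficiency.* Assume (G1)–(G4). As in [EO2], (G1) and (G2) give
$$((xy)t)z=\{xy,z,t\}+\{z,t,x\}y-\{z,t,y\}x.$$
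Summing cyclically over $x,y,z$ and using (G1) again yields
$$\{xy,z,t\}+\{yz,x,t\}+\{zx,y,t\}=0.\tag{7}$$

Let $\mathfrak d\subseteq\mathfrak{gl}(M)^2$ be the span of the pairs $\delta(x,y)=(\{x,y,\cdot\},-\{y,x,\cdot\})$. It is a subalgebra by (G3). Take two copies $M_\pm$ of $M$, and extend the bracket to $\mathfrak l=\mathfrak d\oplus M_+\oplus M_-$ by
$$[(d_+,d_-),x_\pm]=(d_\pm x)_\pm,\qquad[x_\pm,y_\pm]=(xy)_\mp,\qquad[x_+,y_-]=\delta(x,y).$$
Interchanging all signs defines an automorphism $\tau$.

The Jacobi identity with an argument in $\mathfrak d$ follows from the definitions, (G2) and (G3). For signs $(+,+,-)$ it is (G1). For $(+,+,+)$ it is (G4) together with (7). The other cases follow by applying $\tau$.

On $\mathfrak l\otimes K$, let $\varphi$ act by $1,\omega,\omega^{-1}$ on the three summands. The semilinear involution $\tau\otimes(\text{conjugation})$ commutes with $\varphi$ and $\tau$. Its fixed points form a Lie $S_3$-algebra over $k$. The coordinate algebra of this algebra is $\{x_++x_-:x\in M\}\cong M$.

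*Independence.* In the table below, all products of basis vectors that are not listed are zero. In each row the indicated axiom fails, and the other three hold by inspection.

| Fails | Basis | Nonzero products | Witness |
|---|---|---|---|
| (G1) | $a,b$ | $ab=-ba=b$ | $(ab)a\ne0$ |
| (G2) | $a,b,c,u,w$ | $bc=-cb=u$, $\{a,a,u\}=\{u,a,a\}=w$ | $\{a,a,bc\}\ne0$ |
| (G3) | $a,u,w$ | $\{a,a,a\}=u$, $\{a,u,a\}=w$ | all variables equal to $a$ |
| (G4) | $a,b,c,u,w$ | $bc=-cb=u$, $\{a,u,a\}=w$ | $\{a,bc,a\}\ne0$ |

In particular, the extra hypotheses under which [EO2] derives (G4) cannot simply be dropped.

Finally, let $F$ be the free algebra on countably many generators with $xy=0$ and $\{x,y,z\}=\{z,y,x\}$. Its quotient by the terms of degree at least 5 is a generalized Malcev algebra. Hence every identity of degree at most 4 of generalized Malcev algebras holds in $F$. It then holds in the third example, which violates (G3). So degree 5 is necessary.

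### 4.2. The case $\frac12\in k$

The normal closure of $\tau$ is $S_3$, so $e=\frac12(1-\tau)$ is an $S_3$-idempotent. The coordinate space $T=e\mathfrak g$ is the $(-1)$-eigenspace of $\tau$. For the use of this eigenspace under the triality condition, compare [GSZ].

Put $s=\frac12(\varphi-\varphi^{-1})$ and $c=\frac12(\varphi+\varphi^{-1})$. Then $s$ anticommutes with $\tau$, and $c=1+2s^2$ and $4s^3+3s=0$. Also
$$c[a,b]=[ca,cb]+[sa,sb],\qquad s[a,b]=[sa,cb]+[ca,sb].\tag{8}$$

The new operations on $T$ are
$$qx=s^2x,\qquad x*y=L_xy=[sx,y],\qquad[x,y,z]=D(x,y)z=[[x,y],z].$$
They are linear combinations of the operations (1). The converse follows from $\varphi^{\pm1}=c\pm s$ and the formulas
$$[[sx,sy],z]=[L_x,L_y]z,\qquad [[sx,y],sz]=-z*(x*y).$$

For an abstract module $T$ with such operations, put $c=1+2q$ and $x\circ y=x*cy-y*cx$. The *inner pairs* are the elements
$$(L_a,qa)\quad\text{and}\quad(D(a,b),a\circ b)$$
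of $\operatorname{End}T\times T$. For any pair $(d,u)$, write $\tilde d=d+2L_u$. The axioms are as follows, where $(d,u)$ ranges over the inner pairs.

- **(H1)** $D(x,x)=0$, $\ [x,y,z]+[y,z,x]+[z,x,y]=0$, and $L_{(4q+3)x}=0$.
- **(H2)** $D(x,y)+2L_{x\circ y}=D(cx,cy)+[L_x,L_y]$.
- **(H3)** $(4q+3)u=0$ and $[d,D(x,y)]=D(dx,y)+D(x,dy)$.
- **(H4)** $c\,dx=\tilde d\,cx-x*u$.
- **(H5)** $L_{dx}=D(u,cx)+[\tilde d,L_x]$.

*Necessity.* To $z\in\mathfrak g^\tau$ attach the pair $(d,u)=(\operatorname{ad}z|_T,sz)$. Then $\tilde d=\operatorname{ad}(cz)|_T$. The inner pairs come from $z=sa$ and $z=[a,b]$.

Axioms (H1) and (H3) follow from the Lie identities and $4s^3+3s=0$. Axioms (H2), (H4) and (H5) are (8) for $c[x,y]$, $c[z,x]$ and $s[z,x]$ respectively.

*Sufficiency.* Put $P=\operatorname{End}T\times T$, and let $\mathfrak h\subseteq P$ be the span of the inner pairs. By linearity, (H3)–(H5) hold throughout $\mathfrak h$. On $P\oplus T$ define an alternating bracket by
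$$[x,y]=(D(x,y),x\circ y),\qquad[(d,u),x]=dx,$$
$$[(d,u),(d',u')]=([d,d'],\ \tilde du'-\tilde d'u).$$
Let $\tau$ be $1$ on $P$ and $-1$ on $T$. Set
$$s(d,u)=u,\qquad sx=(L_x,qx),\qquad c=1+2s^2,\qquad\varphi=c+s,\qquad\psi=c-s=\tau\varphi\tau.$$

The submodule $\mathfrak g=\mathfrak h\oplus T$ is stable under these maps. On it, $4s^3+3s=0$ by (H1) and (H3). Hence on $\mathfrak g$ we have $\psi=\varphi^{-1}=\varphi^2$ and $c(2c-1)=1$. For $(d,u)\in\mathfrak h$ we have $c(d,u)=(\tilde d,-u/2)$.

*Step 1: $\Delta(a,b):=\varphi[a,b]-[\varphi a,\varphi b]$ vanishes for $a,b\in\mathfrak g$.*

For homogeneous $a,b$, the two homogeneous components of $\Delta(a,b)$ are the defects of the two equations (8). The $T$-component vanishes by definition on $T\times T$ and $\mathfrak h\times\mathfrak h$, and by (H4) on $\mathfrak h\times T$. So $\Delta$ takes values in $P$. Conjugating by $\tau$, the same holds for the analogous defect $\Delta'$ of $\psi$. Now
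$$(\psi\varphi-1)[a,b]=\psi\Delta(a,b)+\Delta'(\varphi a,\varphi b).$$
The operator $\psi\varphi-1=s^2(4s^2+3)$ preserves $P$ and kills $T$. Hence $\psi\Delta(a,b)\in P$, which says that $s\Delta(a,b)=0$.

Only the $\operatorname{End}T$-entry of $\Delta$ remains. It vanishes on $T\times T$ by (H2), and on $\mathfrak h\times T$ by (H5). For $\mathfrak h\times\mathfrak h$, apply (H5) to the pair $(\tilde d,-u/2)$ and to $x=u'$:
$$L_{\tilde du'}=\tfrac14D(u,u')+[d+L_u,L_{u'}].$$
Antisymmetrizing gives
$$[d,d']+2L_{\tilde du'-\tilde d'u}=[\tilde d,\tilde d']+D(u,u').$$
This is the required equation.

*Step 2: $\mathfrak g$ is a Lie algebra.*

By (H1) and the definition of the bracket, the Jacobian of $P\oplus T$ vanishes on $T\times T\times T$ and on $P\times P\times T$. So it takes values in $P$.

Let $x,y\in T$ and $z\in\mathfrak h$. Their pairwise brackets lie in $\mathfrak g$, so Step 1 gives
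$$\varphi\operatorname{Jac}(x,y,z)=\operatorname{Jac}(\varphi x,\varphi y,\varphi z)\in P.$$
Thus $s\operatorname{Jac}(x,y,z)=0$. The $\operatorname{End}T$-entry vanishes by (H3), so $\operatorname{Jac}(x,y,z)=0$. In particular $[\mathfrak h,[T,T]]\subseteq\mathfrak h$.

Step 1 also gives $[cz,sx]=s[z,x]-[sz,cx]\in\mathfrak h$. Since $c\mathfrak h=\mathfrak h$, it follows that $\mathfrak g$ is closed under the bracket.

We have shown that $\operatorname{Jac}(T,\mathfrak g,\mathfrak g)=0$. Applying the automorphisms $\varphi^{\pm1}$ gives $\operatorname{Jac}(sT,\mathfrak g,\mathfrak g)=0$. As $\mathfrak g=T+sT+[T,T]$, the Jacobi identity follows as in §2.3.

So $\mathfrak g$ is a Lie $S_3$-algebra. By construction it induces the given operations on $T$. ∎

## 5. Proof of Theorem D

By Theorems A and C, we must classify the finite-dimensional $S_3$-simple Lie algebras $\mathfrak g$ with $\varphi\ne1$. The dimension of $M$ is that of the $\omega$-eigenspace of $\varphi$.

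The radical of $\mathfrak g$ and $[\mathfrak g,\mathfrak g]$ are stable ideals. So $\mathfrak g$ is semisimple, and its simple ideals are permuted transitively. Thus $\mathfrak g=\operatorname{Ind}_H^{S_3}\mathfrak s$, where $H$ is the stabilizer of a simple ideal $\mathfrak s$. Two such algebras are isomorphic exactly when the data $(H,\ H\to\operatorname{Aut}\mathfrak s)$ agree up to conjugation in $S_3$ and isomorphism of $\mathfrak s$.

The cases $H=1,\langle\tau\rangle,\langle\varphi\rangle$ give (a), (b) and (c). In (c), conjugation by $\tau$ identifies an automorphism of order 3 with its inverse.

It remains to classify the embeddings $S_3\to\Gamma=\operatorname{Aut}\mathfrak s$ up to conjugacy.

### Facts used

A torus is *$\theta$-split* if the involution $\theta$ acts on it by inversion.

- **(F1)** An involution $\theta$ of a connected reductive group $L$ stabilizes a maximal torus [S, 7.5]. The maximal $\theta$-split tori are conjugate under $(L^\theta)^\circ$ [Vu, Ri].
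- **(F2)** The nonzero weights on $\mathfrak s$ of a maximal $\theta$-split torus $S\subseteq\Gamma^\circ$ form an irreducible root system $\Sigma$. Its Weyl group $W$ is induced by $\theta$-fixed elements normalizing $S$ [Ri]. The types and multiplicities are tabulated in [He, Ch. X, Table VI]. Type $D_r$ with $r\ge4$ occurs only for the Chevalley involution of $D_r$.
- **(F3)** Conjugacy classes in $\operatorname{Aut}\mathfrak s$ of inner automorphisms of order 3 correspond to labelings of the affine Dynkin diagram by relatively prime integers $s_i\ge0$ with $\sum a_is_i=3$, up to diagram symmetry. Here the $a_i$ are the marks [Ka, Ch. 8].
- **(F4)** Outer automorphisms of order 3 occur only in $D_4$, where they form two classes. Their fixed algebras are $G_2$ and $\mathfrak{sl}_3$. The other two eigenspaces are, respectively, two copies of the 7-dimensional module, and $S^3(k^3)$ with its dual [Ka, Ch. 8].

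### The inner case

Fix the image $\theta$ of $\tau$ and a maximal $\theta$-split torus $S$. We classify the elements $\varphi\in\Gamma^\circ$ of order 3 inverted by $\theta$, up to conjugacy under the centralizer $\Gamma^\theta$.

The connected centralizer $L$ of $\varphi$ is reductive and $\theta$-stable, and it contains $\varphi$ in its center. By (F1), it has a $\theta$-stable maximal torus $Q$, which necessarily contains $\varphi$. The image of the map $t\mapsto t\,\theta(t)^{-1}$ on $Q$ is a $\theta$-split torus. This map sends $\varphi^{-1}$ to $\varphi^{-2}=\varphi$. So by (F1), $\varphi$ is $\Gamma^\theta$-conjugate into $S$. Conversely, every element of order 3 in $S$ gives an embedding of $S_3$.

Suppose that $\varphi$ and $\varphi'=\gamma\varphi\gamma^{-1}$ both lie in $S$, with $\gamma\in\Gamma^\theta$. Then $S$ and $\gamma S\gamma^{-1}$ are maximal $\theta$-split tori of the connected centralizer of $\varphi'$. By (F1), we may modify $\gamma$ so that it normalizes $S$. The classes are therefore the orbits of $N_{\Gamma^\theta}(S)$ on the elements of order 3 in $S$.

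Since $S$ acts faithfully on $\mathfrak s$, its character group is $\mathbb Z\Sigma$. Its elements of order 3 thus correspond to the nonzero homomorphisms $\chi:\mathbb Z\Sigma\to\mathbb Z/3$, through $\alpha(\varphi)=\omega^{\chi(\alpha)}$. This also gives the dimension formula.

Finally, $N_{\Gamma^\theta}(S)$ induces all of $\operatorname{Aut}\Sigma$. It induces $W$ by (F2), and $\theta$ itself induces $-1$. These generate $\operatorname{Aut}\Sigma$ except possibly in type $D_r$ with $r\ge4$. In that case $\theta$ is the Chevalley involution, which commutes with the diagram automorphisms. This proves (d).

### The outer case

By (F4), $\varphi$ is conjugate to $\varphi^{-1}$, since they have the same fixed algebra. Write $\mathfrak s=\mathfrak s_0\oplus\mathfrak s_1\oplus\mathfrak s_2$ for its eigenspace decomposition.

We have $[\mathfrak s_1,\mathfrak s_1]\ne0$. Otherwise $[\mathfrak s_2,\mathfrak s_2]=0$ as well, and we would obtain a $\mathbb Z$-grading whose grading element is central in the simple algebra $\mathfrak s_0$.

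Consider an automorphism that commutes with $\varphi$ and is trivial on $\mathfrak s_0$. By Schur's lemma, it acts by scalars $\lambda,\mu$ on $\mathfrak s_1,\mathfrak s_2$. The Killing form gives $\lambda\mu=1$, and $[\mathfrak s_1,\mathfrak s_1]\ne0$ gives $\lambda^2=\mu$. So it lies in $\langle\varphi\rangle$.

Let $B$ be the normalizer of $\langle\varphi\rangle$ in $\Gamma$.

Suppose $\mathfrak s_0=G_2$. Then $B=G_2\times\langle\varphi,\tau_0\rangle$, where the second factor is the group of diagram automorphisms. The involutions inverting $\varphi$ are the elements $(t,\tau_0\varphi^i)$ with $t^2=1$. The group $G_2$ has one class of elements of order 2. So there are exactly two classes under the centralizer of $\varphi$, and both give $\dim M=7$.

Suppose $\mathfrak s_0=\mathfrak{sl}_3$. Since $S^3(k^3)$ is not self-dual, an element of $B$ inverts $\varphi$ exactly when it is outer on $\mathfrak s_0$. Hence $B/\langle\varphi\rangle\cong\operatorname{Aut}\mathfrak{sl}_3$. The outer involutions of $\mathfrak{sl}_3$ form one class under $PGL_3$. The subgroup generated by one of them has as preimage a nonabelian group of order 6, whose three involutions are conjugate under $\langle\varphi\rangle$. So there is exactly one class, and it gives $\dim M=10$. This proves (e). ∎

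### The exceptional types

The orbits in (d) are found by applying (F3) to the root system $\Sigma$, with $BC_r$ replaced by $B_r$, and setting $\chi(\alpha_i)=s_i \bmod 3$ on the simple roots. The multiplicities in (F2) then give the following table. Each listed dimension represents one isomorphism class.

| $\mathfrak g(M)$ | $\theta$ | $\Sigma$ | $\dim M$ |
|---|---|---|---|
| $G_2$ | G | $G_2$ | 3, 5 |
| $F_4$ | FI | $F_4$ | 15, 15, 18 |
| $F_4$ | FII | $BC_1$ | 15 |
| $E_6$ | EI | $E_6$ | 16, 21, 24, 25, 27 |
| $E_6$ | EII | $F_4$ | 21, 24, 27 |
| $E_6$ | EIII | $BC_2$ | 21, 24 |
| $E_6$ | EIV | $A_2$ | 16, 24 |
| $E_7$ | EV | $E_7$ | 27, 33, 42, 42, 45 |
| $E_7$ | EVI | $F_4$ | 33, 42, 45 |
| $E_7$ | EVII | $C_3$ | 27, 33, 42 |
| $E_8$ | EVIII | $E_8$ | 57, 78, 81, 84 |
| $E_8$ | EIX | $F_4$ | 57, 78, 81 |

Thus exactly $2,4,12,11,7$ simple generalized Malcev algebras have associated Lie algebra $G_2,F_4,E_6,E_7,E_8$, respectively.
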